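\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Gcat}{\mathrm{Gcat}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The range of geodesic complexity on a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Recio-Mitter showed that the gap between the geodesic complexity GC and the topological complexity TC is unbounded as the dimension grows. We show that every manifold of dimension $n\ge2$ has a complete smooth metric with $\GC=\infty$, and that on a closed manifold every integer $k\ge 2n$ occurs as well. For analytic metrics and for generic smooth metrics we prove $\GC\le 2n$, which is optimal on every closed manifold. On a closed surface the values of GC are exactly those from TC to $\infty$. This last statement fails in higher dimensions: there is a closed manifold on which every metric has $\GC>\TC$.
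\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's topological complexity $\TC(X)$ measures how many continuous rules a robot needs in order to move between any two points of a space $X$ \cite{Far03}. It is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, over each of which the endpoint map $PX\to X\times X$ of the path space has a section. Recio-Mitter \cite{RM} asked what happens when the robot has to take shortest paths.

Throughout, manifolds are smooth, connected and without boundary, Riemannian metrics are smooth and complete, and sections are continuous. As in \cite{RM}, a \emph{geodesic} is a \emph{minimizing} path of constant speed. The geodesics form a subspace $GX\subset PX$, with endpoint map $\pi\colon GX\to X\times X$.

\begin{definition}[Recio-Mitter]
The \emph{geodesic complexity} $\GC(X)$ of a metric space $X$ is the least $k$ such that $X\times X$ can be partitioned into $k+1$ locally compact sets, over each of which $\pi$ has a section. If there is no such $k$, then $\GC(X)=\infty$.
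\end{definition}

For a Riemannian manifold one has $\TC(M)\le\GC(M,g)$. The main theorem of \cite{RM} says that the difference is unbounded: there are metrics on $S^{n+1}$ and on $\R^{n+1}$ with $\GC\ge n$. The same paper asks whether $\GC(X)\le\dim(X\times X)$ holds for nice spaces, as it does for TC. Since then, the value $2n$ has been found for the flat $n$-dimensional Klein bottles \cite{DRM}, and the value $4$ for the surfaces of the cube \cite{Dav23} and the octahedron \cite{FR}. Mescher and Stegemeyer \cite{MS1,MS2} have obtained bounds for homogeneous manifolds and for manifolds with well-structured cut loci. We know of no earlier example with $\GC>2\dim M$, and of no earlier upper bound in terms of the dimension alone.

We show that there is no need to increase the dimension, or even to change the manifold.

\begin{theorem}\label{thm:main}
Let $M$ be a manifold of dimension $n\ge2$.
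\begin{enumerate}[(a)]
\item There is a metric $g$ on $M$ with $\GC(M,g)=\infty$.
\item If $M$ is closed, then for every integer $k\ge2n$ there is a metric $g$ on $M$ with $\GC(M,g)=k$.
\end{enumerate}
\end{theorem}

Thus the gap can be infinite already on $\R^2$ and $S^2$, and the dimension bound fails for smooth metrics. It does hold under either of two natural assumptions.

\begin{theorem}\label{thm:upper}
Let $M$ be a closed manifold of dimension $n\ge2$. Then $\GC(M,g)\le2n$ for every real-analytic metric $g$, and for every $g$ in a $C^\infty$-open and dense set of metrics. Moreover, $\GC(M,g)=2n$ on a non-empty open set of metrics, and hence for some analytic ones.
\end{theorem}

In dimension two we determine all the values.

\begin{theorem}\label{thm:surfaces}
The geodesic complexities of the metrics on a closed surface $M$ form the set $\{\TC(M),\TC(M)+1,\dots\}\cup\{\infty\}$.
\end{theorem}

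One might expect the same for all closed manifolds. This is false, because the gap can be forced by the topology.

\begin{theorem}\label{thm:forced}
There is a closed manifold $M$ such that $\GC(M,g)>\TC(M)$ for every metric $g$.
\end{theorem}

For $n\ge3$ we do not determine which values below $2n$ occur; see Section \ref{sec:further}.

The contrast between Theorems \ref{thm:main} and \ref{thm:upper} has a precedent for the cut locus of a single point. That set is triangulable for analytic metrics (Buchner \cite{Bu1}) and well behaved for generic ones (Buchner \cite{Bu2}, Wall \cite{Wall}), but it need not be triangulable for smooth ones (Gluck and Singer \cite{GS}). Our upper bounds adapt the subanalytic and singularity-theoretic methods of \cite{Bu1,Bu2,Wall} to pairs of points. Theorem \ref{thm:forced} is inspired by Iwase's counterexamples to Ganea's conjecture \cite{Iw}.

Section \ref{sec:infinite} proves Theorem \ref{thm:main}(a), and gives a negative answer to Question 2 of \cite{RM}. Sections \ref{sec:lower} and \ref{sec:upper} develop lower and upper bounds, which are combined in Sections \ref{sec:exact} and \ref{sec:surfaces}. Section \ref{sec:forced}, which proves Theorem \ref{thm:forced}, is independent of the others.

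We write $\Cut\subset M\times M$ for the set of pairs $(p,q)$ with $q$ in the Riemannian cut locus of $p$. Its complement consists of the pairs joined by a unique geodesic, along which they are not conjugate. On a closed manifold this condition is open in the pair and the metric jointly.

\section{Can $\GC(M)$ be infinite?}\label{sec:infinite}

The idea is to start with the half great circles of the round sphere, and to lengthen all of them except for a prescribed countable family. We first describe the family.

For an interval $J=[a,b]$ with $a<b$ and a finite non-empty set $\Theta\subset\R$, define a countable compact set $\cP(J,\Theta)\subset J\times\Theta$ recursively. If $|\Theta|=1$, it is $\{a\}\times\Theta$. Otherwise, choose disjoint intervals $J_\nu\subset(a,b]$ converging to $a$, and a sequence $\theta_\nu$ that takes each value in $\Theta$ infinitely often, and put
\[
\cP(J,\Theta)=(\{a\}\times\Theta)\cup\bigcup_\nu\cP(J_\nu,\Theta-\{\theta_\nu\}).
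\]
The following is a version of the nested sequence argument of \cite{RM}.

\begin{lemma}\label{lem:nested}
Let $Z\subset J$ be the projection of $\cP(J,\Theta)$. If a neighborhood of $a$ in $Z$ is covered by $r$ sets, over each of which $\cP(J,\Theta)\to Z$ has a section, then $r\ge|\Theta|$.
\end{lemma}

\begin{proof}
We use induction on $|\Theta|$; the case $|\Theta|=1$ is clear. Let $E$ be one of the sets that contains $a$, and let $(a,\theta)$ be the value of its section at $a$. The section has second coordinate $\theta$ at all points of $E$ near $a$. So if $\nu$ is large and $\theta_\nu=\theta$, then $Z\cap J_\nu$ misses $E$ and is covered by the other $r-1$ sets. By induction, $r-1\ge|\Theta|-1$.
\end{proof}

Let $g_S$ be the round metric on $S^n\subset\R^{n+1}$, and let $e_0,e_1,e_2$ be orthonormal vectors. For $t\in[0,1]$ and $\theta\in[\pi/6,\pi/3]$, put $p_t=\cos t\,e_0+\sin t\,e_1$ and
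\[
\gamma_{t,\theta}(s)=\cos s\;p_t+\sin s\,(\cos\theta\;\dot p_t+\sin\theta\;e_2),\qquad 0\le s\le\pi .
\]
These are half great circles from $p_t$ to $-p_t$. They avoid $\pm e_2$, and different parameters $(t,\theta)$ give different great circles.

Let $\cP\subset[0,1]\times[\pi/6,\pi/3]$ be countable and compact, let $Z$ be its projection to $[0,1]$, and let $C$ be the compact union of the $\gamma_{t,\theta}$ with $(t,\theta)\in\cP$. A half great circle from $p_t$ to $-p_t$ that lies in $C$ shares uncountably many points with one of these curves. It therefore equals $\gamma_{t,\theta}$ for some $(t,\theta)\in\cP$.

Given an $n$-manifold $M$, choose a smooth map $f\colon M\to S^n$ that sends a relatively compact open disc diffeomorphically onto $S^n-\{-e_2\}$ and sends everything else to $-e_2$. We identify the disc with its image.

\begin{lemma}\label{lem:block}
Let $h$ be a smooth positive semidefinite symmetric $2$-tensor on $M$. Assume that $h$ is positive definite on $M-C$, agrees with a complete metric outside a compact set, and satisfies $h(\dot\gamma_{t,\theta},\dot\gamma_{t,\theta})=0$ for all $(t,\theta)\in\cP$. Then $g=f^*g_S+h$ is a complete metric. For $t\in Z$, its geodesics from $p_t$ to $-p_t$ are exactly the $\gamma_{t,\theta}$ with $(t,\theta)\in\cP$.
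\end{lemma}

\begin{proof}
Since $f^*g_S$ is positive definite along $C$, so is $g$ everywhere, and $g$ is clearly complete. The $g$-length of a path $\gamma$ from $p_t$ to $-p_t$ is at least the length of $f\circ\gamma$, which is at least $\pi$. The listed curves have length $\pi$. Conversely, a geodesic of length $\pi$ must satisfy $h(\dot\gamma,\dot\gamma)=0$. So it lies in $C$, and it is a half great circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Choose disjoint intervals $J_k\subset(0,1]$ converging to $0$, and sets $\Theta_k\subset[\pi/6,\pi/3]$ of $k+1$ elements converging to $\pi/6$. Let
\[
\cP=\{(0,\pi/6)\}\cup\bigcup_k\cP(J_k,\Theta_k).
\]
Take $h=uh_0$, where $h_0$ is a complete metric and $u\ge0$ is a smooth function that has zero set $C$ and equals $1$ outside a compact set. By Lemma \ref{lem:block}, the restriction of $\pi$ over $\{(p_t,-p_t)\mid t\in Z\}$ is the projection $\cP\to Z$. By Lemma \ref{lem:nested}, $\GC(M,g)\ge k$ for every $k$.
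\end{proof}

Let $\Gcat(X)$ be the least $k$ for which $X$ can be partitioned into $k+1$ locally compact sets, each contractible in $X$ along geodesics. Question 2 of \cite{RM} asks whether $\GC(X)\le\Gcat(X\times X)$.

\begin{corollary}
For $n\ge2$ there are metrics on $X=S^n$, arbitrarily $C^\infty$-close to the round one, with $\GC(X)=\infty$ and $\Gcat(X\times X)\le2$.
\end{corollary}

\begin{proof}
Keep $\cP$ and $u$ as above, and let $r$ be the round distance from $e_2$. Let $\varphi(r)\ge0$ be supported in two small annuli that surround $e_2$ and $-e_2$ and miss $C$, and positive somewhere in each. For small $\epsilon>0$ put
\[
g=g_S+\epsilon h,\qquad h=\varphi(r)\,dr^2+u\sin^2r\,(g_S-dr^2).
\]
The tensor $h$ is smooth. Consider a half great circle $\gamma$ from $p_t$ to $-p_t$ with $h(\dot\gamma,\dot\gamma)=0$. Because of $\varphi$ it does not pass through $\pm e_2$. It is then nowhere radial, so it lies in $C$. Hence the conclusion of Lemma \ref{lem:block} holds and $\GC(X)=\infty$.

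The meridians from $e_2$ are still geodesics all the way to $-e_2$. Partition $X\times X$ according to the number of coordinates equal to $-e_2$. Each of the three parts contracts to $(e_2,e_2)$ along meridians.
\end{proof}

\section{A lower bound that survives perturbation}\label{sec:lower}

Local lower bounds are given in \cite{RM,MS1,FR}. The one below is close in spirit to the criterion of Frick and Rajbhandari \cite{FR}, but it passes to nearby metrics. Its last step is the Knaster--Kuratowski--Mazurkiewicz argument.

If $\gamma$ is a non-constant geodesic and the metric is Riemannian near its endpoints, we regard $w(\gamma)=(-\dot\gamma(0),\dot\gamma(1))/|\dot\gamma|$ as a covector on $M\times M$. It is the first variation of length.

\begin{lemma}\label{lem:kkm}
Let $d$ be a geodesic metric on a closed manifold $M$, inducing its topology, which is Riemannian near two points $p\ne q$. Suppose that $p$ and $q$ are joined by exactly $k+1\ge2$ geodesics $\gamma_0,\dots,\gamma_k$, and that the covectors $w_i=w(\gamma_i)$ are affinely independent. Then $\GC(M,d')\ge k$ for every geodesic metric $d'$ that induces the same topology and is sufficiently close to $d$ uniformly.
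\end{lemma}

\begin{proof}
Use coordinates near $x_0=(p,q)$. Varying short initial and final segments of a geodesic $\gamma$ over $x$ shows that
\begin{equation}\label{eq:variation}
d(x')\le d(x)+w(\gamma)(x'-x)+c|x'-x|^2
\end{equation}
for $x,x'$ near $x_0$, with a fixed constant $c$. Let $y_0,\dots,y_k$ be barycentric coordinates on $\Delta^k$. By affine independence there is an affine map $v\colon\Delta^k\to\R^{2n}$ with $(w_i-w_j)(v(y))=y_j-y_i$ for all $i,j$. Choose disjoint open neighborhoods $O_i\subset PM$ of the $\gamma_i$ so small that $|(w(\gamma)-w_i)(v(y))|<1/(2k)$ for all $y$ and all geodesics $\gamma\in O_i$.

Put $\sigma(y)=x_0+\epsilon v(y)$. For small $\epsilon>0$ we claim:
\begin{equation}\label{eq:faces}
\text{every geodesic over $\sigma(y)$ lies in some $O_i$ with $y_i>0$.}
\end{equation}
By compactness, such a geodesic $\gamma$ lies in some $O_i$. Applying \eqref{eq:variation} to $\gamma$ and to $\gamma_j$ and adding gives $(w(\gamma)-w_j)(v(y))\le2c\epsilon|v(y)|^2$ for all $j$. If $y_i=0$, choose $j$ with $y_j\ge1/k$. The left side then exceeds $1/(2k)$, which is impossible for small $\epsilon$.

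Fix such an $\epsilon$. As $d'\to d$, any sequence of $d'$-geodesics subconverges to a $d$-geodesic. So \eqref{eq:faces} also holds for $d'$ close to $d$.

Suppose that sets $E_1,\dots,E_k$ with $d'$-geodesic sections $s_a$ cover $M\times M$. Let $A_{a,i}$ be the set of $y$ with $\sigma(y)\in E_a$ and $s_a(\sigma(y))\in O_i$. For fixed $a$ these sets are disjoint and open in their union. They therefore have disjoint open neighborhoods $U_{a,i}\subset\{y_i>0\}$. The sets $U_i=\bigcup_aU_{a,i}$, for $0\le i\le k$, cover $\Delta^k$, and by the pigeonhole principle no point lies in all of them. A partition of unity now gives a map $\Delta^k\to\partial\Delta^k$ that sends each proper face into itself. Its restriction to $\partial\Delta^k$ is both homotopic to the identity and null-homotopic, a contradiction.
\end{proof}

\section{Spaces for which $\GC\le 2n$}\label{sec:upper}

In this section $M$ is closed of dimension $n\ge2$. The level sets of an upper semicontinuous function $c\colon M\times M\to\{0,\dots,k\}$ are locally compact. If $\pi$ has a section over each of them, then $\GC(M)\le k$. In particular, suppose that $M\times M$ is triangulated and $\pi$ has a section over each open simplex. Taking $c(x)$ to be the codimension of the open simplex that contains $x$, we get $\GC(M)\le2n$.

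\begin{proposition}\label{prop:analytic}
If $g$ is real-analytic, then $\GC(M,g)\le2n$.
\end{proposition}

\begin{proof}
Embed $M$ analytically in a Euclidean space. The restriction of $\exp$ to the vectors of length at most $\operatorname{diam}M$ is definable in the o-minimal structure $\R_{\mathrm{an}}$ of globally subanalytic sets \cite{vdDM}. The initial velocities of geodesics are those among these vectors that are shortest for their pair of endpoints, so they form a definable set. By definable choice there is a definable, possibly discontinuous, choice of such a velocity for each pair. By cell decomposition and the triangulation theorem \cite{vdDM}, it is continuous on the open simplices of some triangulation of $M\times M$.
\end{proof}

For Theorem \ref{thm:main}(b) we need the generic case in a relative form.

\begin{definition}
A metric is \emph{stratified over} $K\subset M\times M$ if some neighborhood of $K$ has a Whitney stratification such that, over each stratum of codimension $j$, the map $\pi$ is a covering with at most $j+1$ sheets.
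\end{definition}

A compact Whitney stratified set has a triangulation in which every open simplex lies in a stratum \cite{Gor}. So a metric that is stratified over $M\times M$ has $\GC\le2n$.

\begin{proposition}\label{prop:generic}
\leavevmode
\begin{enumerate}[(a)]
\item Let $K\subset M\times M$ and $A\subset M$ be compact. Suppose that no $g_0$-geodesic over $K\cap\Cut$ is contained in $A$. Then $g_0$ is a $C^\infty$-limit of metrics that agree with $g_0$ on $A$ and are stratified over $K$.
\item The metrics stratified over $M\times M$ contain an open and dense set.
\end{enumerate}
\end{proposition}

\begin{proof}
The \emph{local algebra} of a smooth function germ is the ring of germs modulo the ideal generated by its partial derivatives. We use two standard facts about it.

First, a germ with a critical point whose local algebra $Q$ has finite dimension is a polynomial $F$ in suitable coordinates, and its critical point is isolated. If monomials $e_\nu$ form a basis of $Q$, then any deformation of the germ is, up to a parameter-dependent change of coordinates, induced from $F+\sum a_\nu e_\nu$ by a smooth map $a$. The differential of $a$ is given by the classes in $Q$ of the derivatives with respect to the parameters. For small $a$, the $e_\nu$ span the direct sum of the local algebras at the nearby critical points \cite[Part I]{AGV}.

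Second, the $l$-jets that have a representative with infinite-dimensional local algebra lie in an algebraic set whose codimension tends to infinity with $l$ \cite{Tou}.

\step{Step 1: Local models}

Let $g_\lambda$ be a smooth family of metrics, with $\lambda$ in a neighborhood $\Lambda$ of $0$ in a Euclidean space. Put $W=M\times M\times\Lambda$, and let $\pi_W\colon G_W\to W$ be the map whose fiber over $(p,q,\lambda)$ consists of the $g_\lambda$-geodesics from $p$ to $q$. For $w=(p,q,\lambda)$ define
\[
\Phi(z,w)=d_\lambda(p,z)^2+d_\lambda(z,q)^2 .
\]
Taking midpoints identifies $G_W$ with the set of $(z,w)$ such that $z$ minimizes $\Phi(\cdot,w)$. The function $\Phi$ is smooth near this set, since the two halves of a geodesic do not reach cut points.

Call $w$ \emph{versal} if $\Phi(\cdot,w)$ has finitely many minimum points $z_1,\dots,z_s$, their local algebras $Q_i$ have finite dimension, and $\bigoplus_iQ_i$ is spanned by $(1,\dots,1)$ together with the derivatives of $\Phi$ along $T_wW$. If $(p,q)\notin\Cut(g_\lambda)$, there is a single non-degenerate minimum, so $w$ is versal.

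Apply the first fact at each $z_i$ to the deformation $\Phi+\tau$, where $\tau\in\R$ is an extra parameter. It shows that the versal points form an open set. It also shows that, near a versal point, $\pi_W\times\mathrm{id}_\R$ is the pullback of a \emph{model} under a submersion $a\colon W\times\R\to\R^\mu$. The fiber of the model over $a$ is the set of global minimum points of the polynomials $F_i+\sum_\nu a_{i\nu}e_{i\nu}$ on a disjoint union of $s$ small closed balls. The model is a semialgebraic map with finite fibers.

\step{Step 2: Canonical strata}

Let $W^0$ be the set of versal points. Suppose that $W^j$ and $S^0,\dots,S^{j-1}$ have been defined. Let $S^j$ consist of the points near which $W^j$ is a smooth submanifold of codimension $j$, the map $\pi_W$ is a covering over $W^j$, and all $S^i$ with $i<j$ are Whitney regular over $W^j$. Put $W^{j+1}=W^j-S^j$.

This construction is local, is invariant under diffeomorphisms, and commutes with taking products with $\R$. Hence it commutes with pullback under submersions. In a model, each $W^j$ is semialgebraic of codimension at least $j$. Indeed, each of the three conditions fails only on a semialgebraic set of codimension at least $j+1$; for the second this is Hardt's triviality theorem, and for the others see \cite[Chapter I]{GWPL}. So the $S^j$ form a Whitney stratification of $W^0$, and $\pi_W$ is a covering over each of them.

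Suppose that $w\in S^j$ has $s$ minimum points. The minimum $m_i$ of $\Phi$ near $z_i$ is differentiable at $w$, with differential $\partial_w\Phi(z_i,w)$. By versality, the differentials of $m_i-m_1$ for $i>1$ are linearly independent. These functions vanish on $S^j$ near $w$, by the covering property. Hence $s\le j+1$.

\step{Step 3: Regular metrics}

Call $g$ \emph{regular at} $x\in M\times M$ if, for some family with $g_0=g$, the point $(x,0)$ is versal and $M\times M\times\{0\}$ is transverse there to its stratum. The transversality does not depend on the family, as long as $(x,0)$ is versal. To see this, embed two families in their sum $g_\lambda+g'_{\lambda'}-g$. The submersion $a$ for the sum restricts to a submersion for each of the two families. In all three cases, the condition therefore says that the restriction of $a$ to $M\times M\times\{0\}\times\R$ is transverse to the stratum of the model.

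By Whitney's condition (a), a slice that is transverse at a point is transverse to all strata nearby, and so are nearby slices. If $g$ is regular at all points of a compact set $K$, then a sum of finitely many families is versal along $K\times\{0\}$. Intersecting its strata with the slice $\lambda=0$ shows that $g$ is stratified over $K$.

The metrics that are regular everywhere form an open set. Otherwise there are such a metric $g$, metrics $g_\nu\to g$ and points $x_\nu\to x$, with $g_\nu$ not regular at $x_\nu$. After passing to a subsequence, there is a smooth curve of metrics $g^t$ with $g^0=g$ and $g^{t_\nu}=g_\nu$, where $t_\nu\to0$ \cite[Section 2]{KM}. Add this curve to a family that is versal at $(x,0)$. Openness of versality and of transversality then shows that $g_\nu$ is regular at $x_\nu$ for large $\nu$, a contradiction.

It remains to find, in the situation of (a), perturbations that are regular on $K$. Taking $K=M\times M$ and $A=\emptyset$ will then give (b).

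\step{Step 4: Perturbations}

We use families $g_\lambda=\exp(2\sum_b\lambda_bu_b)\,g_0$ with the $u_b$ supported in $M-A$. Let $\gamma$ be a geodesic over $(p,q)\in K\cap\Cut$. It has an interior point outside $A$ other than its midpoint. By symmetry we may assume that this point is in the first half.

Take polar coordinates $(r,\vartheta)$ around $p$, and keep them fixed as $w$ varies. At the midpoint $\partial_r^2\Phi>0$, so $\{\partial_r\Phi=0\}$ is locally a graph over $\vartheta$. The restriction $\bar\Phi(\vartheta,w)$ of $\Phi$ to this graph has the same local algebras as $\Phi$.

Let $u=\chi(r)\varphi(\vartheta)$ be supported near the chosen point, with $\int\chi=1$. The first variation of the length of a geodesic is the integral of $u$ along it. So near the midpoint the first variation of $\Phi$ is $2r\varphi(\vartheta)$, and that of $\bar\Phi$ is an \emph{arbitrary} germ in $\vartheta$. Distinct geodesics from $p$ to $q$ meet only at their endpoints. Hence, for finitely many of them, these germs can be prescribed independently.

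Choose $l$ so that the codimension in the second fact exceeds $3n-1$. The geodesics over $K\cap\Cut$ form a compact set. So finitely many $u_b$ suffice to make $(\vartheta,x,\lambda)\mapsto j^l_\vartheta\bar\Phi$ a submersion near each of them. The variables $(\vartheta,x)$ range over a space of dimension $3n-1$. By parametric transversality, for almost all small $\lambda$ every $g_\lambda$-geodesic over $K$ has a finite-dimensional local algebra. In particular, the fibers over $K$ are finite.

Replace $g_0$ by such a $g_\lambda$. By compactness, the hypothesis on $A$ still holds. The variations above now span $\bigoplus_iQ_i$ at each point of $K\cap\Cut$. By openness and compactness, a single finite family is versal near $K\times\{0\}$. By Sard's theorem, for almost all small $\lambda$ the slice at $\lambda$ is transverse to all strata near $K$. These metrics $g_\lambda$ are regular on $K$.
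\end{proof}

\section{Metrics with prescribed GC}\label{sec:exact}

Let $M$ be closed of dimension $n\ge2$. We use the notation of Section \ref{sec:infinite}. Fix $k\ge2n$ and $\Theta=\{\theta_0,\dots,\theta_k\}\subset[\pi/6,\pi/3]$ with $k+1$ elements. Write $x_t=(p_t,-p_t)$ and $\gamma_i=\gamma_{0,\theta_i}$.

\begin{lemma}\label{lem:nondeg}
For some $\delta>0$ there is a metric $g$ as in Lemma \ref{lem:block}, with $\cP=\cP([0,\delta],\Theta)$, such that the endpoints of each $\gamma_i$ are not conjugate along it.
\end{lemma}

\begin{proof}
At $t=0$, the component of $\partial_t\gamma_{t,\theta_i}(s)$ normal to $\gamma_i$ is $\cos s\,\sin\theta_i\,\nu_i$, where $\nu_i=\sin\theta_i\,e_1-\cos\theta_i\,e_2$. So on small disjoint neighborhoods $B_i$ of the points $\gamma_i(\pi/4)$ there are coordinates $(s,y_1,\dots,y_{n-1})$ in which $\gamma_{t,\theta_i}(s)=(s,t,0,\dots,0)$. Take the $B_i$ and $\delta$ so small that, for $t\le\delta$, the set $B_i$ meets $\gamma_{t,\theta_i}$ only in this line and misses $\gamma_{t,\theta_j}$ for $j\ne i$. Let $\chi_i\ge0$ be supported in $B_i$ and positive at $\gamma_i(\pi/4)$. With $u\ge0$ having zero set $C$ and $h_0$ any metric, put
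\[
h=uh_0+\sum_i\chi_i\Big(\sum_{a\ge1}dy_a^2+\sum_{a\ge2}y_a^2\,ds^2\Big).
\]
This tensor satisfies the hypotheses of Lemma \ref{lem:block}.

Near $\gamma_i$, the $g$-energy is the sum of the round energy and $\int h(\dot\gamma,\dot\gamma)$. Both terms are minimal at $\gamma_i$. So a null vector $J$ of the Hessian of the $g$-energy is null for both Hessians. The first gives $J=\sin s\,V$ for a constant normal vector $V$. The second shows that, near $s=\pi/4$, the function $dy_1(J)$ is constant and $dy_a(J)=0$ for $a\ge2$. Thus $\sin s\,V$ is a constant multiple of $\cos s\,\nu_i$ on an interval, and $V=0$.
\end{proof}

By the implicit function theorem and compactness, there is a closed coordinate ball $V$ centered at $x_0$ with the following property. For $x\in V$, each $\gamma_i$ continues to a unique nearby solution $\gamma_i(x)$ of the geodesic equation with endpoints $x$. Its length $\ell_i(x)$ is smooth in $x$, and the geodesics over $x$ are those $\gamma_i(x)$ for which $\ell_i(x)$ is least. The same holds, on the same ball, for all metrics $C^\infty$-close to $g$. We denote by $V^*$ the image of $V$ under the swap of the two factors, and we assume that $V\cap V^*=\emptyset$.

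\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $V_0$ be a smaller open ball concentric with $V$, and let $K$ be the complement of $V_0\cup V_0^*$. No two of the $\gamma_i$ have opposite directions at an endpoint. So a geodesic contained in $\bigcup_i\gamma_i$ is a subarc of one $\gamma_i$, and its endpoints form a pair in $\Cut$ only if it is the whole arc. Thus no geodesic over $K\cap\Cut$ lies in $\bigcup_i\gamma_i$. By compactness, the same holds for some compact neighborhood $A$ of this union. Proposition \ref{prop:generic}(a) gives a metric $g'$ close to $g$ that equals $g$ on $A$ and is stratified over $K$. We claim that $\GC(M,g')=k$.

\step{Lower bound}

For small $t$, all the curves $\gamma_i(x_t)$ lie in the interior of $A$. So neither they nor their lengths change when we pass to $g'$. For small $t\in Z$, the $g'$-geodesics over $x_t$ are therefore still the $\gamma_{t,\theta}$ with $(t,\theta)\in\cP$. Lemma \ref{lem:nested} gives $\GC(M,g')\ge k$.

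\step{Upper bound}

By Sard's theorem there is an open ball $V_1$ between $V_0$ and $V$ such that $\partial V_1$ and $\partial V_1^*$ are transverse to all strata. Let $K_1\subset K$ be the complement of $V_1\cup V_1^*$. Intersecting the strata with the interior and with the boundary of $K_1$ gives a Whitney stratification of $K_1$. Choose a compatible triangulation, and define
\[
c(x)=\begin{cases}
2n-\dim\tau&\text{if $x$ lies in the open simplex $\tau\subset K_1$,}\\
|\pi^{-1}(x)|-1&\text{if $x\in V_1\cup V_1^*$.}
\end{cases}
\]
Since $k\ge2n$, this function takes values in $\{0,\dots,k\}$. If $x\in\partial K_1$ lies in an original stratum of codimension $j$, then
\[
c(x)\ge j+1\ge|\pi^{-1}(x)|>c(x')
\]
for all $x'\in V_1\cup V_1^*$ near $x$. It follows that $c$ is upper semicontinuous. It also follows that each level set is a topological disjoint union of open simplices and of subsets of $V_1$ or $V_1^*$ on which the set of minimizing indices $i$ is constant. Over a simplex, $\pi$ is a trivial covering. Over a set of the second kind, we choose the geodesic with the smallest index. Hence $\GC(M,g')\le k$.
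\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The upper bounds follow from Propositions \ref{prop:analytic} and \ref{prop:generic}(b). It remains to find an open set of metrics with $\GC\ge2n$. Its intersection with the open dense set has $\GC=2n$, and it contains analytic metrics because these are dense.

Take $g$ from Lemma \ref{lem:nondeg} with $k=2n$. Vary it conformally by a function $u$ supported near an interior point of $\gamma_i$. To first order, $\ell_i(x_0)$ changes by $\int_{\gamma_i}u$. The value of $d\ell_i(x_0)$ on a pair of normal vectors changes by $\int_{\gamma_i}du(J)$, where $J$ is the Jacobi field with these boundary values. The values of $u$ and of its normal derivative along $\gamma_i$ can be chosen independently, and a non-zero Jacobi field does not vanish on an interval. So, for a suitable finite family of such variations, the map
\[
\lambda\longmapsto\big(\ell_i(x_0),d\ell_i(x_0)\big)_{0\le i\le2n}\in(\R\times S^{n-1}\times S^{n-1})^{2n+1}
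\]
is a submersion at $0$. No non-empty open subset of $S^{n-1}\times S^{n-1}$ lies in an affine hyperplane of $\R^{2n}$. Hence there is a small $\lambda$ for which the $\ell_i(x_0)$ are equal and the $d\ell_i(x_0)$ are affinely independent. By Lemma \ref{lem:kkm}, all metrics near $g_\lambda$ have $\GC\ge2n$.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

Only one value is not covered by Theorem \ref{thm:main} or by \cite{RM}.

\begin{proposition}\label{prop:three}
Let $H=5/4$. For large $j$, the surface
\[
\Sigma_j=\{(z,\eta)\in\C\times\R\mid |z|^{2j}+(2\eta/H)^{2j}=1\}\cong S^2
\]
has $\GC(\Sigma_j)=3$.
\end{proposition}

\begin{proof}
\leavevmode
\step{Upper bound}

Rotation acts freely on $\Sigma_j\times\Sigma_j$, except at the four pairs of poles. Its orbits are the fibers of the map $\rho((z,\eta),(z',\eta'))=(\eta,\eta',z\bar z')$, whose image is semialgebraic of dimension $3$. As in Proposition \ref{prop:analytic}, choose definably, for each $y$ in the image, a geodesic $\gamma_y$ with $\rho\pi(\gamma_y)=y$. Triangulate the image so that the images of the fixed pairs are vertices and $\gamma_y$ is continuous on each open simplex $\tau$. Unless $\tau$ is one of those four vertices, $(\omega,y)\mapsto\omega\cdot\pi(\gamma_y)$ is a homeomorphism $S^1\times\tau\to\rho^{-1}(\tau)$. So $\omega\cdot\gamma_y$ defines a section over $\rho^{-1}(\tau)$. Grouping these sets by $\dim\tau$ gives $\GC(\Sigma_j)\le3$.

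\step{Lower bound}

The convex surfaces $\Sigma_j$ converge to the boundary $\Sigma$ of a solid cylinder of radius $1$ and height $H$. Under radial projection their intrinsic metrics converge uniformly \cite[Section 10.2]{BBI}. So it suffices to check the hypotheses of Lemma \ref{lem:kkm} for $\Sigma$, with $k=3$.

Place $p$ and $q$ on opposite vertical lines of the side, at depths $a$ and $b$ below the top, where
\[
a+b=H,\qquad(a-b)^2=(H+2)^2-\pi^2\in(0,H^2).
\]
Four paths from $p$ to $q$ have length $H+2$: two helices, and two paths through the centers of the caps. Any other path that stays on the side is longer than the helices.

Suppose that a geodesic from $p$ to $q$ meets a cap. It meets each cap in at most one chord. Its vertical variation is at least $H$. Let $\sigma$ be its angular variation on the side. If $\sigma\ge\pi$, its length is at least $\sqrt{H^2+\pi^2}>H+2$. If $\sigma\le\pi$, the chords subtend a total angle of at least $\pi-\sigma$, so its length is at least
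\[
\sqrt{H^2+\sigma^2}+2\cos(\sigma/2).
\]
Put $y=\sin(\sigma/4)$, so that $y^2\le1/2$ and $2\cos(\sigma/2)=2-4y^2$. For $\sigma>0$ we have
\[
\sigma^2\ge16y^2+\tfrac{16}{3}y^4>10y^2+16y^4=(H+4y^2)^2-H^2,
\]
so the length exceeds $H+2$. Hence $\sigma=0$, and the four paths above are the only geodesics.

In terms of the difference of the angles and the two depths, their covectors are $(\pm\pi,a-b,b-a)/(H+2)$ and $\pm(0,1,1)$. They are affinely independent because $a\ne b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
No value below $\TC(M)$ occurs, and all values from $4$ to $\infty$ occur by Theorem \ref{thm:main}. We have $\TC(S^2)=\TC(T^2)=2$ and $\TC(\R P^2)=3$, and every other closed surface has $\TC=4$ \cite{Far03,Far08,CV}. By \cite[Sections 4 and 5]{RM}, the round $S^2$ and the flat torus have $\GC=2$, while the round $\R P^2$ and the standard torus in $\R^3$ have $\GC=3$. Proposition \ref{prop:three} supplies the value $3$ on $S^2$.
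\end{proof}

\section{A manifold for which $\GC>\TC$ for all metrics}\label{sec:forced}

A circle factor need not increase TC, but it always increases the lower bound for GC.

\begin{proposition}\label{prop:circle}
If $N$ is a closed manifold, then $\GC(N\times S^1,g)\ge\TC(N)+1$ for every metric $g$, whether or not it is a product.
\end{proposition}

\begin{proof}
Let $M=N\times S^1$, and let $E_0,\dots,E_k$ be a partition as in the definition of GC. Put $I(x)=\{i\mid x\in\overline{E_i}\}$ and $D_j=\{x\mid |I(x)|=j+1\}$. Since $I(x')\subset I(x)$ for $x'$ near $x$, the set $D_j$ is locally closed and $I$ is locally constant on it. Each $E_i$ is open in its closure, so $E_i\cap D_j$ is open in $D_j$. Hence $\pi$ has a section over $D_j$. Every point of $D_0$ is interior to some $E_i$, and no point of $\Cut$ is \cite[Section 3]{MS1}. So $D_1,\dots,D_k$ cover $\Cut$.

The two projections $M\times M\to M$ are homotopic on $D_j$. Since $M$ is an ANR, they are homotopic on an open neighborhood $U_j$ of $D_j$.

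For $p\ne q$, push $q$ away from $p$ along a geodesic until it reaches the cut locus of $p$. This deforms the complement of the diagonal into $\Cut$. So the map $N\times N\to M\times M$ given by $(a,b)\mapsto((a,1),(b,-1))$ is homotopic to a map into $\Cut$. Pulling back the $U_j$ under the latter map, and projecting $M$ to $N$, we cover $N\times N$ by $k$ open sets on which the two projections are homotopic. Thus $\TC(N)\le k-1$.
\end{proof}

We therefore look for a closed manifold that violates the Ganea formula $\TC(N\times S^1)=\TC(N)+1$. González, Grant and Vandembroucq \cite{GGV} found a finite complex that violates the corresponding formula for even spheres. Like Iwase \cite{Iw}, we twist a bundle over a sphere by an unstable homotopy class. The use of large tori to reach the stable range appears in the work of Fernández Suárez and Vandembroucq \cite{FV}.

The unstable classes come from the following theorem, which goes back to Bendersky, Gray and Thompson \cite{Ben,Gray,Tho}; see \cite{Dav95} and \cite[Theorem 2.15]{Dav98}.

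\begin{theorem}\label{thm:periodic}
Let $p$ be an odd prime, and let $\nu$ be the exponent of $p$ in a positive integer $a$. The $v_1$-periodic homotopy group
\[
V_r=v_1^{-1}\pi_{2r+1+2(p-1)a-2}(S^{2r+1};p)
\]
is cyclic of order $p^{\min(r,\nu+1)}$. The double suspension $V_{r-1}\to V_r$ is injective for $r\le\nu+1$. For larger $r$ it is multiplication by $p$, with respect to suitable generators.
\end{theorem}

\begin{corollary}\label{cor:beta}
For all integers $D\ge1$ and $d\ne0$ there are $m>5$ and $\beta\in\pi_m(S^5)$ such that $d\,\Sigma^D\beta\ne0$ and $\Sigma^L\beta=0$ for some $L$.
\end{corollary}

\begin{proof}
Take an odd prime $p\nmid d$, and $a=p^{D+1}$. A generator of $V_2$ is non-zero in $V_{2+D}$ and zero in $V_r$ for large $r$. By definition \cite{Dav95}, these groups are direct limits of groups of maps from mod $p^e$ Moore spaces. The limit is taken over Adams maps and over maps $\rho$ of degree $1$ on the bottom cell and $p$ on the top cell. Going far enough in the limit, we represent the generator by a map $\psi$ from a Moore space to $S^5$ with $\Sigma^L\psi\simeq0$ for some $L$.

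Let $\beta$ be the restriction of $\psi$ to the bottom cell. It is $p$-primary, and $\Sigma^L\beta=0$. If $\Sigma^{2D}\beta$ were zero, then $\Sigma^{2D}\psi$ would factor through the top cell, by an element of a finite group. Composing with enough maps $\rho$ would then kill it, which is impossible. So $\Sigma^D\beta$ is non-zero and $p$-primary.
\end{proof}

Let $G=SU(3)$, and let $\kappa\colon S^5\to G$ be the clutching function of a complex vector bundle $\xi$ of rank $3$ over $S^6$ with $c_3(\xi)\ne0$. The group $G$ acts on $Y=\C P^3=P(\C^3\oplus\C)$ with a fixed point. Let $N_0=P(\xi\oplus\C)$. For $\beta\in\pi_m(S^5)$, let $N_\beta\to S^{m+1}$ be the smooth $Y$-bundle with clutching function $\kappa\beta$.

If $\Gamma$ is a $G$-space, the associated $\Gamma$-bundle over $S^{m+1}$ has a section if and only if the orbit map $s\mapsto\kappa(\beta(s))\cdot\sigma$ is null-homotopic for some $\sigma\in\Gamma$. We apply this to two spaces of sections.

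\begin{lemma}\label{lem:TClarge}
There are integers $D\ge1$ and $d\ne0$ such that $\TC(N_\beta)\ge9$ whenever $d\,\Sigma^D\beta\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\operatorname{Hom}(\lambda_1,\lambda_2)$, where $\lambda_1$ and $\lambda_2$ are the tautological line bundles of the two factors of a product such as $Y\times Y$ or $N_\beta\times N_\beta$. Let $\Gamma$ be the space of sections of the unit sphere bundle of $\mathcal L^{\oplus9}$ over $Y\times Y$, with $G$ acting through the first factor. The fiber is $S^{17}$ and the base has dimension $12$. So $\Gamma$ is non-empty and $4$-connected, and $\pi_5(\Gamma)\cong\Z$. A generator is given by a family of sections that agree with a fixed section $\sigma$ outside a small disc and define a map $S^5\wedge S^{12}\to S^{17}$ of degree one. Let $\partial\in\pi_5(\Gamma)$ be the class of $s\mapsto\kappa(s)\cdot\sigma$.

Suppose that $\TC(N_\beta)\le8$. Parallel transport along the chosen paths trivializes $\mathcal L$ over each of nine open sets that cover $N_\beta\times N_\beta$. A partition of unity then gives a nowhere zero section of $\mathcal L^{\oplus9}$. Restrict it to $N_\beta\times Y$, where $Y$ is one fiber. This is a section of the associated $\Gamma$-bundle, so $\partial\circ\beta=0$.

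On the other hand, $\partial\ne0$. Otherwise $\mathcal L^{\oplus9}$ would have a nowhere zero section over $N_0\times Y$. But with $x_i=c_1(\lambda_i)$, the relation $x_1^4=\pm c_3(\xi)x_1$ shows that its Euler class is
\[
(x_2-x_1)^9=\binom93x_1^6x_2^3=\pm\binom93c_3(\xi)\,x_1^3x_2^3\ne0 .
\]

Use $\sigma$ as the section at infinity to identify the sphere bundle with the fiberwise compactification of a real bundle $\zeta$ of rank $17$. Embed $Y\times Y$ in $\R^D$, with $D$ large and normal bundle $\eta$. The Pontryagin--Thom construction gives a based map $\Gamma\to\Omega^D\mathrm{Th}(\eta\oplus\zeta)$. It sends the generator of $\pi_5(\Gamma)$ to the bottom cell, which has dimension $D+5$. The Thom space is a finite complex of dimension $D+17$. By Serre's finiteness theorem, it has a map to $S^{D+5}$ of non-zero degree on the bottom cell.

We obtain $\Psi\colon\Gamma\to\Omega^DS^{D+5}$ such that the adjoint of $\Psi\circ\partial$ has some degree $d\ne0$. Neither $D$ nor $d$ depends on $\beta$. The adjoint of $\Psi\circ\partial\circ\beta$ is $d\,\Sigma^D\beta$. So $\TC(N_\beta)\le8$ implies $d\,\Sigma^D\beta=0$.
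\end{proof}

We write $\cat$ for the Lusternik--Schnirelmann category, normalized so that a point has category $0$. See \cite{CLOT} for the standard facts used below.

\begin{lemma}\label{lem:catsmall}
If $\Sigma^L\beta=0$ for some $L$, then $\cat(N_\beta\times T^i)\le i+4$ for all $i\ge m+2$.
\end{lemma}

\begin{proof}
Let $X=Y\times T^i$, based at a $G$-fixed point, and put $k=i+3$. Let $E\to X$ be the fiberwise join of $k+1$ copies of the based path fibration. It is $G$-equivariant, and its fiber is $(k-1)$-connected. Since $\cat(X)\le k$, it has a section $\sigma$. Let $\Gamma'$ be the $G$-space of all its sections.

Use $\sigma$ as a fiberwise base point, adding a whisker to make it non-degenerate. By Freudenthal's theorem, the fiberwise suspension map $E\to\Omega_X^L\Sigma_X^LE$ is $(2k-1)$-connected on the fibers. Since $\dim X=i+6$, the induced map from $\Gamma'$ to the space $\Gamma''$ of sections of the target is injective on $\pi_m$ for $m\le2k-2-\dim X=i-2$.

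The space $\Gamma''$ is an $L$-fold loop space. So the composite of $\beta$ with any map $S^5\to\Gamma''$ is null-homotopic, because its adjoint factors through $\Sigma^L\beta$. Hence $s\mapsto\kappa(\beta(s))\cdot\sigma$ is null-homotopic in $\Gamma'$, and the associated $\Gamma'$-bundle over $S^{m+1}$ has a section.

The fixed point defines a section $\iota$ of $N_\beta\times T^i\to S^{m+1}$. The join coordinates of the section found above give an open cover $U_0,\dots,U_k$ of $N_\beta\times T^i$, each set of which deforms along the fibers into the image of $\iota$. Let $U'_0,U'_1$ be the preimages of two open discs that cover $S^{m+1}$. Every $U_a\cap U'_b$ is contractible in $N_\beta\times T^i$. As in the proof of the product inequality for $\cat$, there is then a cover by $k+2$ sets, each a disjoint union of open subsets of such intersections. So the category is at most $k+1=i+4$.
\end{proof}

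\begin{proof}[Proof of Theorem \ref{thm:forced}]
Take $D$ and $d$ from Lemma \ref{lem:TClarge}, take $\beta$ from Corollary \ref{cor:beta}, and put $N=N_\beta$ and $i=m+2$. For a torus $T$, pulling back a categorical cover under $((a,s),(b,t))\mapsto(a,b,s^{-1}t)$ shows that $\TC(N\times T)\le\cat(N\times N\times T)$. Hence
\[
\TC(N\times T^{2i})\le2\,\cat(N\times T^i)\le2i+8<\TC(N)+2i .
\]
So there is a $j$ with $0\le j<2i$ and $\TC(N\times T^{j+1})\le\TC(N\times T^j)$. Put $M=N\times T^{j+1}$. By Proposition \ref{prop:circle}, every metric $g$ on $M$ satisfies
\[
\GC(M,g)\ge\TC(N\times T^j)+1>\TC(M).\qedhere
\]
\end{proof}

\section{Further work}\label{sec:further}

For a closed $n$-manifold $M$, let $\GC_{\min}(M)$ be the least geodesic complexity of a metric on $M$. It depends only on the smooth manifold. We have shown that $\TC(M)\le\GC_{\min}(M)\le2n$, and that the first inequality is an equality for surfaces but not in general. Our method for prescribing the exact value passes through generic metrics, and so it does not reach below $2n$.

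\medskip
\textbf{Question 1:} Does every integer between $\GC_{\min}(M)$ and $2n$ occur as the geodesic complexity of a metric on $M$?
\medskip

The argument of Section \ref{sec:forced} deforms the complement of the diagonal into the total cut locus, and this gains only one over TC.

\medskip
\textbf{Question 2:} Is $\GC_{\min}(M)-\TC(M)$ unbounded among closed manifolds? Is it positive for some exotic sphere?

\end{document}
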